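\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Edge modes at a mirror defect]{Existence and number of edge modes at a mirror defect in one-dimensional resonator chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

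\begin{abstract}
We study a periodic chain of resonators joined to its mirror image. The unit cell contains $N$ resonators with arbitrary lengths, spacings and complex wave speeds. For almost all wave speeds, we determine every subwavelength edge mode and count these modes by bulk winding numbers. Dimers always carry such a mode, unless one complex parameter lies on an explicit arc. We show that this fails for every $N\geq3$: there is an open set of lossy chains with no subwavelength edge mode. Existence is recovered when all frequencies are admitted. If the bulk moduli are all positive or all non-real, and the contrast avoids finitely many values, then the defect carries infinitely many edge modes if and only if the unit cell is not mirror symmetric. For the remaining cells the same holds for all but countably many background speeds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

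A defect in a periodic array of high-contrast resonators can trap waves that are much longer than the resonators themselves. When the resonators amplify or absorb energy, their material parameters are complex and the system is non-Hermitian. A trapped wave, or edge mode, can then be created by changing only the order in which gain and loss appear. This was shown for dimers in three dimensions by Ammari and Hiltunen \cite{AH}; see \cite{LWWC} for a tight-binding analogue. In one dimension, Ammari, Barandun, Cao and Feppon \cite[Theorem 6.10]{ABCF} considered a chain of equally spaced resonators of equal length with two alternating complex wave speeds, joined to its mirror image. They found one eigenmode, which is localised apart from exceptional parameters, and computed its frequency to leading order in the contrast. It is natural to ask whether a mirror defect traps a wave for an arbitrary unit cell, and how many modes it traps.

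Much of the existence theory concerns media with a symmetric unit cell. For real coefficients, interface modes between two such media are governed by the quantised Zak phase \cite{XZC,LZ,TZ}, and they persist under small damping \cite{ADH}. Finite Hermitian dimer chains are treated in \cite{ABDHKL}. The closest work to ours is that of de Bruijn and Hiltunen \cite{dBH}. They characterise the edge and interface eigenvalues of complex symmetric tridiagonal $k$-Toeplitz operators with a mirror interface, and apply this to damped chains with a local inversion symmetry. A criterion of this kind decides whether a given candidate frequency is localised. Our main concern is whether some candidate has to be localised, when the cell has no symmetry and the gain or loss is not small.

In this work, we answer this question for cells with any number $N\ge2$ of resonators.
\begin{itemize}
\item There are at most $2N-1$ subwavelength edge modes. Outside a closed null set of wave speeds, their number is the sum of two bulk winding numbers (Theorems \ref{thm:sub} and \ref{thm:bulk}).
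\item A subwavelength edge mode exists for every Hermitian cell that is asymmetric at leading order (Theorem \ref{thm:herm}). It also exists for non-Hermitian dimers of any geometry, outside an explicit arc of parameters (Theorem \ref{thm:dimer}).
\item For every $N\geq3$ and all symmetric spacings, in particular equal ones, there is an open set of wave speeds with no subwavelength edge mode. On another open set there are $2N-1$ of them (Theorem \ref{thm:none}). Thus the existence result of \cite{ABCF} does not extend beyond dimers, even generically.
\item If all frequencies are admitted, an asymmetric cell produces infinitely many edge modes, and their number grows linearly with the frequency (Theorem \ref{thm:all}). This holds for the full Helmholtz equation at all but finitely many contrasts. If some but not all of the bulk moduli are positive, we also exclude countably many background speeds.
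\end{itemize}
The last two statements are the main results. The proof of the last one replaces positivity, which is not available for complex coefficients, by an asymptotic version of Weil's reciprocity law for exponential sums.

The rest of the text has five sections. Section \ref{sec:setup} fixes the setting and reduces the problem to one unit cell. Section \ref{sec:sub} describes and counts the subwavelength edge modes. Their existence is studied in Section \ref{sec:herm} for Hermitian chains and in Section \ref{sec:nonherm} for non-Hermitian ones. Section \ref{sec:all} deals with arbitrary frequencies and contrasts.

\section{Problem statement and preliminaries}\label{sec:setup}

\subsection{Problem formulation}
Let $N\geq2$. The unit cell $Y=(0,L)$ contains resonators $D_1,\dots,D_N$ of lengths $\ell_1,\dots,\ell_N>0$, ordered from left to right. For $j<N$, the gap between $D_j$ and $D_{j+1}$ has length $s_j>0$. The cell begins and ends with a gap of length $s_N/2>0$. The bulk modulus and the density are $\kappa,\rho>0$ in the gaps, and $\kappa_j\in\C\setminus\{0\}$, $\rho_b>0$ in $D_j$. We put
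\[
v=\sqrt{\kappa/\rho},\qquad v_j=\sqrt{\kappa_j/\rho_b},\qquad \delta=\rho_b/\rho,\qquad m_j=\ell_j/v_j^2,
\]
and call the $m_j$ the \emph{masses}. The geometry and the wave speeds stay fixed when the contrast $\delta$ varies. The chain is \emph{Hermitian} if all $\kappa_j$ are positive.

We extend the coefficients $\kappa(x)$ and $\rho(x)$ periodically to $(0,\infty)$, and then evenly to $\R$. The resulting structure has a \emph{mirror defect} at the origin. Time-harmonic waves satisfy
\begin{equation}\label{eq:helm}
\Big(\frac{u'}{\rho(x)}\Big)'+\frac{\omega^2}{\kappa(x)}u=0,\qquad x\in\R,
\end{equation}
with $u$ and $u'/\rho(x)$ continuous.

\begin{definition}
An \emph{edge mode} is a nonzero solution $u\in L^2(\R)$ of \eqref{eq:helm}, and the corresponding $\omega\in\C$ is an \emph{edge frequency}. The spacings are \emph{symmetric} if $s_j=s_{N-j}$ for $1\le j<N$. The masses are \emph{symmetric} if $m_j=m_{N+1-j}$ for all $j$. The cell is \emph{symmetric} if the spacings are symmetric and $(\ell_j,\kappa_j)=(\ell_{N+1-j},\kappa_{N+1-j})$ for all $j$.
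\end{definition}

The structure in \cite[Section 6.2]{ABCF} is the case $N=2$, $\ell_1=\ell_2$, $s_1=s_2$, with the labels of the two wave speeds interchanged.

\subsection{Transfer matrices}
A \emph{layer} is an interval inside one gap or one resonator. A layer of length $\ell$ has travel time and impedance $(\tau,Z)=(\ell/v,v)$ in a gap, and $(\tau,Z)=(\ell/v_j,\delta v_j)$ in $D_j$. It propagates the Cauchy data $(u,\rho u'/\rho(x))^\top$ by the matrix
\begin{equation}\label{eq:layer}
S=\begin{pmatrix}\cos\omega\tau& Z\omega^{-1}\sin\omega\tau\\ -Z^{-1}\omega\sin\omega\tau&\cos\omega\tau\end{pmatrix}.
\end{equation}
Note that $\tau Z>0$, and that $S$ is unchanged if $(\tau,Z)$ is replaced by $(-\tau,-Z)$. The product of these matrices over $Y$ is denoted by
\[
T=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad ad-bc=1 .
\]
Its entries are entire functions of $\omega^2$. With $\sigma=\diag(1,-1)$ we have $S\sigma S=\sigma$. The reversed cell therefore has transfer matrix $\sigma T^{-1}\sigma$, which is $T$ with $a$ and $d$ interchanged.

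To a zero of $c$ we attach the \emph{multiplier} $z=a$, and to a zero of $b$ the multiplier $z=d$. In both cases $ad=1$, so reversing the cell inverts every multiplier.

\begin{lemma}\label{lem:crit}
Every edge mode is even or odd. The frequencies of the even modes are the zeros of $c$ with $|z|<1$, and those of the odd modes are the zeros of $b$ with $|z|<1$. The mode is unique up to a factor and satisfies $u(x+L)=zu(x)$ for $x>0$.
\end{lemma}

\begin{proof}
Let $X\neq0$ be the Cauchy data of a solution at $0$. Its $L^2$ norm on $(nL,(n+1)L)$ is comparable to $|T^nX|$, uniformly in $n\ge0$. Since $\det T=1$, this sequence is square summable exactly when $TX=zX$ with $|z|<1$, and such vectors span at most a line. The reflection of an edge mode is an edge mode, so $X$ is a multiple of $(1,0)^\top$ or of $(0,1)^\top$. These are eigenvectors of $T$ exactly when $c=0$ or $b=0$, respectively.
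\end{proof}

When counting edge modes we identify $\omega$ with $-\omega$, and use the order of the zero of $b$ or $c$ as the multiplicity.

The function $E\coloneqq a-d=\tr(\sigma T)$ measures the asymmetry of the cell. If the cell is not symmetric, remove from its two ends the longest pair of intervals that are mirror images of each other. We call the remainder the \emph{core}. It consists of $n\geq2$ layers, which lie alternately in gaps and in resonators. Its two end layers lie either in a gap and a resonator, or in two resonators with different bulk moduli.

\begin{lemma}\label{lem:core}
If the cell is symmetric, then $E\equiv0$ and there is no edge mode. Otherwise $E=\tr(\sigma S_n\cdots S_1)$, where $S_1,\dots,S_n$ are the matrices of the layers of the core.
\end{lemma}

\begin{proof}
The identity $S\sigma S=\sigma$ gives $\tr(\sigma SXS)=\tr(\sigma X)$ for every matrix $X$, and both formulas for $E$ follow. If $E\equiv0$, every multiplier satisfies $z=1/z$.
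\end{proof}

\section{Subwavelength edge modes}\label{sec:sub}

\subsection{Characterisation by two capacitance matrices}
Write $\omega^2=\delta\lambda$. The matrices \eqref{eq:layer} are entire in $(\lambda,\delta)$. At $\delta=0$, the matrix $T$ becomes
\begin{equation}\label{eq:T0}
T_0=G(\tfrac{s_N}{2})J(m_N)G(s_{N-1})\cdots G(s_1)J(m_1)G(\tfrac{s_N}{2}),
\end{equation}
where
\[
G(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad J(m)=\begin{pmatrix}1&0\\-\lambda m&1\end{pmatrix}.
\]
We write $a_0,b_0,c_0,d_0,E_0$ for the corresponding polynomials in $\lambda$. Let $M=\diag(m_j)$ and $H_\pm=M^{-1}\cC_\pm$, where
\[
\cC_+=\sum_{j=1}^{N-1}\frac{(\bm e_j-\bm e_{j+1})(\bm e_j-\bm e_{j+1})^\top}{s_j},\qquad
\cC_-=\cC_++\frac{2}{s_N}\big(\bm e_1\bm e_1^\top+\bm e_N\bm e_N^\top\big).
\]
The next lemma is a standard fact about three-term recurrences; compare \cite{dBH}.

\begin{lemma}\label{lem:discrete}
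The polynomials $c_0$ and $b_0$ are nonzero constant multiples of the characteristic polynomials of $H_+$ and $H_-$, respectively. If $\bm u$ is an eigenvector of $H_\pm$ with eigenvalue $\lambda$, and $w=u_N/u_1$, then the multiplier of $\lambda$ is $z=\pm w$, and
\begin{equation}\label{eq:w}
w-w^{-1}=E_0(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Apply the factors of \eqref{eq:T0} one by one to $(1,0)^\top$, and let $u_j$ be the first component when $J(m_j)$ is reached. Then $u_1=1$ and $(\cC_+-\lambda M)\bm u=c_0\bm e_N$. Starting from $(0,1)^\top$ gives instead $u_1=s_N/2$ and $(\cC_--\lambda M)\bm u=(2b_0/s_N)\bm e_N$. The $(N,1)$ cofactor of $\cC_\pm-\lambda M$ is a nonzero constant. So the eigenspaces are one-dimensional, and Cramer's rule for $u_1$ gives the first claim. If $c_0=0$ then $a_0=w$, and if $b_0=0$ then $d_0=-w$. Finally, \eqref{eq:w} follows from $a_0d_0=1$.
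\end{proof}

The constant vector gives $H_+$ the eigenvalue $0$, with multiplier $1$. We discard one copy of this eigenvalue. The other $2N-1$ eigenvalues of $H_+$ and $H_-$, counted with algebraic multiplicity, are called \emph{nontrivial}.

\begin{definition}
The masses are \emph{regular} if no nontrivial eigenvalue has $|z|=1$. We denote by $n_\pm$ the number of eigenvalues of $H_\pm$ with $|z|<1$.
\end{definition}

\begin{lemma}
For any spacings, the regular masses form an open subset of $(\C\setminus\{0\})^N$ of full measure.
\end{lemma}

\begin{proof}
The set is open because the multipliers depend continuously on the masses. Since $b_0(0)>0$ and $c_0=-\lambda\sum m_j+\BO(\lambda^2)$, zero is a nontrivial eigenvalue only if $\sum m_j=0$. Suppose next that $H_\pm\bm u=\lambda\bm u$ with $\lambda\neq0$, $u_1=1$ and $|u_N|=1$. Then $m_j=(\cC_\pm\bm u)_j/(\lambda u_j)$ whenever $u_j\neq0$. Fix the set of indices at which $\bm u$ vanishes. The masses are then a smooth function of $\lambda$, of $u_N$, and of one complex number ($u_j$ or $m_j$) for each $1<j<N$. These are $2N-1$ real parameters, so the image is a null set.
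\end{proof}

\begin{theorem}\label{thm:sub}
There is $\omega_{\rm s}>0$ such that, for all small $\delta$, the functions $c/\omega^2$ and $b$ have exactly $N-1$ and $N$ zeros $\omega^2$ with $|\omega|<\omega_{\rm s}$. As $\delta\to0$, the numbers $\omega^2/\delta$ converge to the nontrivial eigenvalues $\lambda$ of $H_+$ and $H_-$, and their multipliers converge to those of the $\lambda$. If $\lambda\neq0$ is simple, then
\[
\omega=\sqrt{\delta\lambda}+\BO(\delta^{3/2}).
\]
In particular, there are at most $2N-1$ edge modes with $|\omega|<\omega_{\rm s}$. For regular masses and small $\delta$, there are exactly $n_+$ even ones and $n_-$ odd ones.
\end{theorem}

\begin{proof}
The lower left entry of the matrix of $D_j$ is $-\lambda m_j\sin(\omega\tau)/(\omega\tau)$. All other entries of the layer matrices are entire in $(\omega^2,\delta)$. Hence $b$ and $c$ can be written as polynomials of degree $N$ in $\lambda$, whose coefficients are entire in $(\omega^2,\delta)$ and reduce to those of $b_0$ and $c_0$ at $(0,0)$. By Lemma \ref{lem:discrete}, the leading coefficients do not vanish there. So there is $\omega_{\rm s}>0$ such that $\lambda$ is bounded, uniformly for small $\delta$, at all zeros with $|\omega|<\omega_{\rm s}$.

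On bounded sets of $\lambda$ we have $T=T_0+\BO(\delta)$, and $c$ vanishes at $\lambda=0$ for every $\delta$. The claims now follow from Hurwitz's theorem, the implicit function theorem and Lemma \ref{lem:crit}.
\end{proof}

Edge modes with $|\omega|<\omega_{\rm s}$ will be called \emph{subwavelength}.

\subsection{Bulk winding numbers and Zak phases}
Let $\alpha\in Y^*=\R/\frac{2\pi}{L}\mathbb{Z}$ and $\zeta=e^{\ii\alpha L}$, and define the row vectors $\beta_\pm=\zeta\bm e_1^\top\mp\bm e_N^\top$. The quasiperiodic capacitance matrix of the periodic chain \cite[Section 4]{ABCF} is, for either sign,
\begin{equation}\label{eq:rankone}
\cC^\alpha=\cC_\pm\pm\frac{1}{s_N\zeta}(\bm e_1\mp\zeta\bm e_N)\beta_\pm .
\end{equation}
Put $\cC_G^\alpha=M^{-1}\cC^\alpha$. Let $O_\pm$ be the matrix with rows $\beta_\pm(\cC^\alpha_G)^k$, $0\le k<N$, and let $g_\pm(\zeta)=\det O_\pm$.

Suppose that $\cC_G^\alpha$ has simple eigenvalues for all $\alpha$, and let $U(\alpha)$ be a smooth periodic matrix of eigenvectors $\bm u_j^\alpha$. The leading-order non-Hermitian Zak phases of \cite{AH,ABCF} are
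\[
\varphi_j^{\rm zak}=-\Im\int_{Y^*}(U^{-1}\partial_\alpha U)_{jj}\dd\alpha .
\]
They are not quantised in general. For Hermitian tight-binding chains, Pletyukhov et al.\ \cite{PKKLS} showed that their sum counts edge states if the gauge is fixed at the boundary. Part (ii) below is a non-Hermitian version of that identity. For an invariant that counts edge states in non-Hermitian two-band models, see \cite{ZWPF}.

\begin{theorem}\label{thm:bulk}
Let the masses be regular.
\begin{enumerate}
\item[(i)] The functions $g_-(\zeta)$ and $g_+(\zeta)/(\zeta-1)$ are polynomials without zeros on the unit circle. Their winding numbers along it are $n_-$ and $n_+$, respectively.
\item[(ii)] If $\cC_G^\alpha$ has simple eigenvalues for all $\alpha$, its eigenvectors can be normalised by $\beta_-\bm u^\alpha_j=1$. In this gauge, $\sum_{j=1}^N\varphi_j^{\rm zak}=2\pi n_-$.
\end{enumerate}
\end{theorem}

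\begin{proof}
By \eqref{eq:rankone}, the row $\beta_\pm(\cC_G^\alpha)^k$ differs from $\beta_\pm H_\pm^k$ by a combination of the rows $\beta_\pm H_\pm^l$ with $l<k$. So we may replace $\cC_G^\alpha$ by $H_\pm$ in $g_\pm$. The rows $\bm e_1^\top H_\pm^k$, $0\le k<N$, form an invertible triangular matrix. Hence $\bm e_N^\top=\bm e_1^\top Q(H_\pm)$ for some polynomial $Q$, and $Q(\lambda)=u_N/u_1$ at each eigenvalue. Therefore
\[
g_\pm(\zeta)=C_\pm\det\big(\zeta\mp Q(H_\pm)\big)=C_\pm\prod(\zeta-z),\qquad C_\pm\neq0,
\]
where the product runs over the $N$ multipliers of $H_\pm$. This proves (i).

Since $O_-$ is invertible, $\beta_-$ annihilates no eigenvector of $\cC_G^\alpha$. Since $\cC^{-\alpha}=(\cC^\alpha)^\top$, the continuously labelled eigenvalues are even in $\alpha$. Thus they are periodic, and so are the normalised eigenvectors. The matrix $O_-U$ is the Vandermonde matrix of the eigenvalues. Its determinant is even in $\alpha$, and so has winding number zero. It follows that
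\[
\sum_j\varphi_j^{\rm zak}=-2\pi\wind(\det U)=2\pi\wind(g_-)=2\pi n_-.\qedhere
\]
\end{proof}

\section{Hermitian case}\label{sec:herm}

For positive bulk moduli, existence follows from classical properties of Weyl functions. The next lemma is a one-sided variant of the fact that a potential is even exactly when all its Dirichlet multipliers have modulus one \cite[Chapter 3]{PT}. It uses that the cell begins and ends with the same layer.

\begin{lemma}\label{lem:weyl}
Let the chain be Hermitian and fix $\delta\geq0$. If $E\not\equiv0$ as a function of $\lambda$, then $b$ has a zero with $|z|<1$ and a zero with $|z|>1$.
\end{lemma}

\begin{proof}
We first let $\lambda\to-\infty$. If $\delta=0$, then $a/b$ and $d/b$ tend to $2/s_N$ by \eqref{eq:T0}. If $\delta>0$, put $\mu=\sqrt{-\delta\lambda}/v$. All layer matrices have positive entries. Splitting off the first or the last layer shows that $a/b$ and $d/b$ lie between $\mu\tanh(\mu s_N/2)$ and $\mu\coth(\mu s_N/2)$. In both cases the two quotients are $o(|\lambda|)$, and $E/b\to0$.

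The functions $-a/b$ and $-d/b$ are the Weyl functions at the two ends of the self-adjoint Dirichlet problem on $Y$, which for $\delta=0$ is a string with point masses $m_j$. They are meromorphic Herglotz functions with simple poles at the zeros $\lambda_k>0$ of $b$. If $\gamma_k>0$ is the residue of $a/b$ at $\lambda_k$, then that of $d/b$ is $z_k^2\gamma_k$, with $z_k$ real. The two functions agree at $\lambda=0$, and their Herglotz representations have no linear term. Subtracting these representations gives
\[
\frac{E}{b}=\sum_k\frac{\gamma_k(1-z_k^2)}{\lambda_k}\,\frac{\lambda}{\lambda-\lambda_k}.
\]
Suppose that the numbers $1-z_k^2$ are all nonnegative or all nonpositive. Monotone convergence as $\lambda\to-\infty$ shows that they all vanish, so $E\equiv0$.
\end{proof}

\begin{theorem}\label{thm:herm}
Let the chain be Hermitian, and assume that the masses and the spacings are not both symmetric. For all small $\delta$, the number of subwavelength edge modes lies between $1$ and $2N-2$, and at least one of them is odd.
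\end{theorem}

\begin{proof}
By \eqref{eq:T0},
\[
\frac{b_0}{a_0}=\frac{s_N}{2}+\cfrac{1}{-m_1\lambda+\cfrac{1}{s_1+\cfrac{1}{-m_2\lambda+\cdots}}}\,,
\]
and $b_0/d_0$ is the same finite continued fraction for the reversed cell. The coefficients of such a fraction are recovered one after another by letting $\lambda\to\infty$. Hence $E_0\not\equiv0$. Now apply Lemma \ref{lem:weyl} with $\delta=0$ and Theorem \ref{thm:sub}.
\end{proof}

\section{Non-Hermitian case}\label{sec:nonherm}

\subsection{Dimers of arbitrary geometry}
For $N=2$, set
\[
r=\frac{m_1}{m_2},\qquad \vartheta=1+\frac{2s_1}{s_2},\qquad \Gamma=\big\{e^{\ii\theta}:|\theta|\le2\arcsin(1/\vartheta)\big\}.
\]

\begin{theorem}\label{thm:dimer}
Let $N=2$ and let $\delta$ be small enough.
\begin{enumerate}
\item[(i)] If $r\notin\Gamma$, then $z^2+\vartheta(1-r)z-r$ has exactly one root $z_*$ in the open unit disc, and there is exactly one odd subwavelength edge mode. Its frequency is
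\[
\omega=\sqrt{\frac{\delta(\vartheta+z_*)}{s_1m_1}}+\BO(\delta^{3/2}).
\]
\item[(ii)] If $|r|>1$, there is no even subwavelength edge mode. If $|r|<1$, there is exactly one, with multiplier $-r+\BO(\delta)$ and frequency
\[
\omega=\sqrt{\frac{\delta}{s_1}\Big(\frac1{m_1}+\frac1{m_2}\Big)}+\BO(\delta^{3/2}).
\]
\item[(iii)] If $r\in\Gamma$, all multipliers of $H_+$ and $H_-$ have modulus one.
\end{enumerate}
\end{theorem}

\begin{proof}
The nontrivial eigenvalue of $H_+$ is $(m_1^{-1}+m_2^{-1})/s_1$, with eigenvector $(1,-r)^\top$. The eigenvalue equations for $H_-$ and the vector $(1,-z)^\top$ are
\begin{equation}\label{eq:dimer}
s_1m_1\lambda=\vartheta+z,\qquad s_1m_2\lambda=\vartheta+z^{-1}.
\end{equation}
Eliminating $\lambda$ gives the quadratic in (i). It has a root $z$ on the unit circle exactly when $r=(\vartheta+z)/(\vartheta+\bar z)$ for such a $z$, that is, when $r\in\Gamma$. Both roots are then unimodular, because their product is $-r$. The number of roots in the disc is constant on the connected set $\C\setminus\Gamma$, and at $r=0$ the roots are $0$ and $-\vartheta$. Theorem \ref{thm:sub} completes the proof.
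\end{proof}

\begin{remark}
For $\ell_1=\ell_2$ and $s_1=s_2$, the odd mode is the one found in \cite[Theorem 6.10]{ABCF}. The even mode does not appear there. It exists for the parameters used in the simulations of that paper, which is consistent with the second isolated frequency they show.

The localisation condition printed in the arXiv version of that theorem should be replaced by $r\notin\Gamma$. In the PT-symmetric case $v_2=\overline{v_1}$, this reads $\sqrt8\,|\Im v_1^2|>|\Re v_1^2|$. Under the opposite strict inequality there is no subwavelength edge mode for small $\delta$. Indeed, PT-symmetry makes $b$ and $c$ real and gives $d=\bar a$ for real $\lambda$. The zeros of $c_0/\lambda$ and $b_0$ are real and simple, by the proof above and \eqref{eq:dimer}. They therefore stay real for small $\delta$, and at a real zero $|a|^2=ad=1$.
\end{remark}

\subsection{Chains without subwavelength edge modes}
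We now show that for $N\ge3$ all nontrivial multipliers can lie outside the unit circle. We start from symmetric masses, whose multipliers are $\pm1$, and move all multipliers outwards at once.

\begin{lemma}\label{lem:slope}
Let the spacings be symmetric. Let the masses depend analytically on $\eps\in\C$ and be symmetric at $\eps=0$. At $\eps=0$, every nontrivial eigenvalue $\lambda$ has $w=\pm1$, and we call
\[
\gamma=\frac w2\,\partial_\eps E_0(\lambda)\big|_{\eps=0}
\]
its \emph{slope}. The eigenvalues that converge to $\lambda$ as $\eps\to0$ satisfy $\log|z|=\Re(\eps\gamma)+o(|\eps|)$.
\end{lemma}

\begin{proof}
The polynomial $E_0$ vanishes identically at $\eps=0$. The eigenvalues and their multipliers are continuous in $\eps$, also at multiple eigenvalues. So \eqref{eq:w} gives $w(\eps)-w(\eps)^{-1}=2w\gamma\eps+o(|\eps|)$, whence $w(\eps)=w(1+\gamma\eps)+o(|\eps|)$.
\end{proof}

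It therefore suffices to place all slopes in an open half-plane bounded by a line through the origin, and to take $\eps$ small in a suitable direction. To compute the slopes we use
\begin{equation}\label{eq:peel}
\begin{aligned}
\tr\big(\sigma G(s)XG(s)\big)&=\tr(\sigma X),\\
\tr\big(\sigma J(m')XJ(m)\big)&=\tr(\sigma X)+\lambda(m'-m)X_{12}.
\end{aligned}
\end{equation}
The multipliers do not change if all masses, or all spacings, are multiplied by a common factor. We normalise $s_1=1$ and put $h=2/s_N$. We also write $\eta=0$ when dealing with $H_+$, and $\eta=h$ when dealing with $H_-$.

\begin{lemma}\label{lem:three}
For $N=3$ and any symmetric spacings, there are masses for which all five nontrivial eigenvalues have $|z|>1$.
\end{lemma}

\begin{proof}
Take the masses $(1+\eps,\,t,\,1-\eps)$ with
\[
t=\frac{2}{(\sqrt h-\ii)^2}=\frac{2(h-1)+4\ii\sqrt h}{(1+h)^2}.
\]
By \eqref{eq:peel}, $E_0=-2\eps\lambda(2-\lambda t)$, so $\gamma=-w\lambda(2-\lambda t)$.

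At $\eps=0$, the vector $(1,0,-1)^\top$ has eigenvalue $1+\eta$. This gives the slopes $2-t$ and $4-4\ii\sqrt h$. The eigenvalues with $w=1$ solve $(1+\eta-\lambda)(2-\lambda t)=2$. For $\eta=0$ the nontrivial root is $1+2/t$, with slope $2+t$. For $\eta=h$ the equation has the double root $\sqrt h(\sqrt h-\ii)$, with slope $2\ii\sqrt h$.

Since $|t|=2/(1+h)<2$, the first three slopes have positive real part. The remaining one lies on the positive imaginary axis. Hence $\Re(e^{-\ii\phi}\gamma)>0$ for all slopes if $\phi>0$ is small, and Lemma \ref{lem:slope} applies.
\end{proof}

\begin{lemma}\label{lem:four}
For $N=4$ and any symmetric spacings, there are masses with $|m_1m_2|>|m_3m_4|$ for which all seven nontrivial eigenvalues have $|z|>1$.
\end{lemma}

\begin{proof}
Let $s=s_2$ and $q=s/(s+2)\in(0,1)$. For small $t\neq0$, take the masses
\[
\big(1+\eps,\ t(1-\eps t),\ t(1+\eps t),\ 1-\eps\big).
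\]
Then $\log|m_1m_2/(m_3m_4)|=\Re(\eps\gamma_\infty)+\BO(|\eps|^2)$ with $\gamma_\infty=2(1-t)$. By \eqref{eq:peel}, the slopes are
\begin{equation}\label{eq:slope4}
\gamma=-w(s+2)\lambda\big[(1-\lambda t)(1-q\lambda t)-qt^2\big].
\end{equation}
Put $p=1$ if $w=1$, and $p=q$ if $w=-1$. At $\eps=0$, the eigenvalues of parity $w$ are the roots of
\begin{equation}\label{eq:quad4}
(1+\eta-\lambda)(1-p\lambda t)=p .
\end{equation}
As $t\to0$, one root is unbounded and the other tends to $\lambda_0=1+\eta-p$.

For the unbounded root, \eqref{eq:quad4} gives
\[
p\lambda t=1+p^2t+\BO(t^2),\qquad \lambda(1-p\lambda t)=-p\big(1+(1+\eta)pt\big)+\BO(t^2).
\]
We insert this in \eqref{eq:slope4} and use $(s+2)(1-q)=2$. The four resulting slopes are
\begin{equation}\label{eq:large}
\gamma=\begin{cases}2\big(1+(1+\eta)t\big)+\BO(t^2),&w=1,\\ 2\big(1+(q\eta-1)t\big)+\BO(t^2),&w=-1.\end{cases}
\end{equation}

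The bounded root is the trivial eigenvalue if $(w,\eta)=(1,0)$. In the other three cases $\lambda_0>0$, and \eqref{eq:quad4} gives
\[
\log(\lambda/\lambda_0)=-p^2t+\big(\tfrac12p^4-p^3\lambda_0\big)t^2+\BO(t^3).
\]
Together with \eqref{eq:slope4}, this yields
\begin{equation}\label{eq:small}
\gamma=-w(s+2)\lambda_0\exp\big(k_\eta t+K_{w,\eta}t^2+\BO(t^3)\big),
\end{equation}
where
\begin{align*}
k_\eta&=-p^2-(1+q)\lambda_0=-1-(1+q)\eta,\\
K_{w,\eta}&=\tfrac12p^4+p^2(1+q-p)\lambda_0-\tfrac12(1+q^2)\lambda_0^2-q .
\end{align*}
Substituting the two values of $p$ gives
\begin{equation}\label{eq:tie}
K_{-1,h}-K_{1,h}=-(1-q)\big(1+h(1+q+q^2)\big)<0 .
\end{equation}

Now fix a small $t$ with argument $3\pi/4$, so that $\Im t>0$ and $\Im(t^2)<0$. Let $\gamma_*$ be the slope \eqref{eq:small} with $(w,\eta)=(1,h)$, and let $\theta_*=\arg(-\gamma_*)=k_h\Im t+\BO(|t|^2)$. The other six slopes and $\gamma_\infty$ have arguments close to zero, and we claim that these arguments exceed $\theta_*$. For the slope \eqref{eq:small} with $(w,\eta)=(-1,h)$, this follows from \eqref{eq:tie}. By \eqref{eq:large} and \eqref{eq:small}, each of the remaining numbers has argument $k\Im t+\BO(|t|^2)$ with $k\geq-1>k_h$.

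All eight numbers thus have arguments in $(\theta_*,\theta_*+\pi]$. They lie in a common open half-plane, and Lemma \ref{lem:slope} applies.
\end{proof}

\begin{theorem}\label{thm:none}
Let $N\geq3$. Fix arbitrary lengths and arbitrary symmetric spacings. There is a nonempty open set of wave speeds $(v_1,\dots,v_N)$, with $\Im\kappa_j<0$ for all $j$, for each of which the mirror defect has no subwavelength edge mode when $\delta$ is small enough. There is another such open set on which it has exactly $2N-1$ subwavelength edge modes.
\end{theorem}

\begin{proof}
We first find masses for which all nontrivial eigenvalues have $|z|>1$. For $N=3,4$ this was done above. For $N\geq5$, apply Lemma \ref{lem:four} to the four spacings
\[
s_1,\quad s_2+\dots+s_{N-2},\quad s_{N-1},\quad s_N,
\]
and use the resulting masses as $m_1,m_2,m_{N-1},m_N$. Put $m_j=\mu>0$ for $3\le j\le N-2$, and let $\mu\to0$.

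The matrix \eqref{eq:T0} converges to that of the cell with four resonators. So four eigenvalues of each of $H_\pm$ converge to those of that cell, together with their multipliers.

For the other $N-4$ eigenvalues, note that $\mu H_\pm\to\diag(0,0,1,\dots,1,0,0)\,\cC_\pm$. The nonzero eigenvalues of this limit are those of the central block of $\cC_\pm$, with indices $3,\dots,N-2$. This block is a positive definite Jacobi matrix that commutes with the reversal of indices. Its eigenvalues are simple, and its eigenvectors are even or odd with nonzero end entries. Hence the corresponding eigenpairs of $H_\pm$ satisfy $\lambda\to\infty$ and $|u_{N-2}/u_3|\to1$. The first two and the last two eigenvalue equations give
\[
u_3=\big(\lambda^2m_1m_2s_1s_2+\BO(\lambda)\big)u_1,\qquad
u_{N-2}=\big(\lambda^2m_Nm_{N-1}s_1s_2+\BO(\lambda)\big)u_N .
\]
Therefore $|z|\to|m_1m_2|/|m_{N-1}m_N|>1$, and any small $\mu$ will do.

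In every case, the arguments of the masses are as close as we like to $0$ or to $\arg t\in(0,\pi)$. After a common rotation we have $\Im m_j>0$, that is, $\Im\kappa_j<0$, for all $j$. These conditions and $|z|>1$ are open, so Theorem \ref{thm:sub} gives the first statement. Reversing the order of the masses inverts all multipliers and gives the second.
\end{proof}

\section{Edge modes at arbitrary frequency and contrast}\label{sec:all}

In this section $\delta>0$ is fixed and need not be small. The plan is to show that $\log|z|$ has mean zero over the zeros of $bc$, up to a small error, while its absolute value is large on average when the cell is asymmetric. Many multipliers must then lie inside the unit circle.

\subsection{Reciprocity for exponential sums}
An \emph{exponential sum} is a finite sum $f(\omega)=\sum_kf_ke^{\ii\tau_k\omega}$ with distinct \emph{exponents} $\tau_k\in\C$ and coefficients $f_k\in\C\setminus\{0\}$. The empty sum is allowed. For $f\not\equiv0$ put $I_f(\omega)=\max_k\Re(\ii\tau_k\omega)$.

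We now divide the second component of the Cauchy data by $\ii\omega$. The layer matrix \eqref{eq:layer} becomes
\begin{equation}\label{eq:Pi}
S(\omega)=e^{\ii\omega\tau}\Pi(Z)+e^{-\ii\omega\tau}\Pi(-Z),\qquad
\Pi(Z)=\frac12\begin{pmatrix}1\\1/Z\end{pmatrix}\begin{pmatrix}1&Z\end{pmatrix},
\end{equation}
where $\Pi(Z)$ and $\Pi(-Z)$ are complementary projections. The entries of the transfer matrix become $a$, $\hat b=\ii\omega b$, $\hat c=c/(\ii\omega)$ and $d$. They are exponential sums, and so are $E$ and
\[
P\coloneqq\hat b\hat c=ad-1 .
\]
The formula of Lemma \ref{lem:core} is unchanged. The following facts are classical.

\begin{lemma}\label{lem:local}
Let $f\not\equiv0$ be an exponential sum. It has $\BO(R)$ zeros in $|\omega|\le R$. There are $K,C\geq1$ such that, for every $\omega_0\in\C$, it has at most $K$ zeros $\omega_j$ with $|\omega_j-\omega_0|<2$, and
\begin{equation}\label{eq:local}
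C^{-1}\prod_j|\omega-\omega_j|\le e^{-I_f(\omega_0)}|f(\omega)|\le C\prod_j|\omega-\omega_j|\qquad\text{for }|\omega-\omega_0|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $e^{-I_f(\omega_0)}f(\omega_0+\cdot)$ are bounded, and the largest is bounded below. Every sequence of these functions thus has a subsequence that converges locally uniformly to a nonzero entire function. By Hurwitz's theorem, the bound on the number of zeros and \eqref{eq:local} hold with fixed constants along this subsequence. Hence they hold uniformly in $\omega_0$. Outside a bounded neighbourhood of finitely many lines, one term of $f$ dominates the sum of the others and there are no zeros. This gives the bound $\BO(R)$.
\end{proof}

Fix a smooth radial function $\chi:\C\to[0,1]$ that equals $1$ for $|\omega|\le1$ and $0$ for $|\omega|\geq2$. For nonzero exponential sums $f,g$ without common zeros, define
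\[
[f,g]_R=\sum_{g(\omega)=0}\chi(\omega/R)\log|f(\omega)|,
\]
with zeros counted by multiplicity. For rational functions on a compact curve, the symmetry of the analogous pairing follows from Weil's reciprocity law; see \cite{Kh}. We need an asymptotic version.

\begin{lemma}\label{lem:weil}
As $R\to\infty$, we have $[f,g]_R=[g,f]_R+o(R^2)$.
\end{lemma}

\begin{proof}
Let $F_R(\omega)=R^{-1}\log|f(R\omega)|$ and $G_R(\omega)=R^{-1}\log|g(R\omega)|$. By \eqref{eq:local}, $\log|f|-I_f$ has uniformly bounded $L^1$ norm on discs of radius one. So $F_R\to I_f$ in $L^1_{\rm loc}$, and likewise $G_R\to I_g$. When subharmonic functions in the plane converge in $L^1_{\rm loc}$, they converge in $L^p_{\rm loc}$ for all $p<\infty$, and their gradients converge in $L^p_{\rm loc}$ for all $p<2$ \cite[Theorem 3.2.13]{Ho}. The singularities of $F_R$ and $G_R$ are disjoint, so Green's formula gives
\begin{align*}
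\frac{2\pi}{R^2}\big([f,g]_R-[g,f]_R\big)&=\int_\C\chi\,(F_R\Delta G_R-G_R\Delta F_R)\\
&=\int_\C\nabla\chi\cdot(G_R\nabla F_R-F_R\nabla G_R)\longrightarrow\int_\C\nabla\chi\cdot(I_g\nabla I_f-I_f\nabla I_g).
\end{align*}
The last integrand vanishes almost everywhere, because $\chi$ is radial and $I_f$, $I_g$ are positively homogeneous of degree one.
\end{proof}

\begin{proposition}\label{prop:sum}
If $P\not\equiv0$, then
\[
\sum\chi(\omega/R)\log|z|=o(R^2),
\]
where the sum runs over the zeros of $\hat b$ and the zeros of $\hat c$, with their multipliers.
\end{proposition}

\begin{proof}
We use invariance under elementary operations, as one does for Mennicke symbols. Call a column $(f,g)^\top$ of exponential sums without common zeros \emph{balanced} if $fg\equiv0$ or $[f,g]_R=o(R^2)$. Three operations preserve this property.

The first is the exchange of $f$ and $g$, by Lemma \ref{lem:weil}. The second is the multiplication of $g$ by $Ce^{\ii\tau\omega}$ with $C\neq0$, which does not change its zeros. The third is the replacement of $f$ by $f+Cg$, which does not change the values at the zeros of $g$. Here we note that if $f\equiv0$, then $g$ has no zeros.

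These operations generate all constant invertible matrices and the matrices $\diag(e^{\ii\omega\tau},e^{-\ii\omega\tau})$. By \eqref{eq:Pi}, they generate all layer matrices. The columns of the identity are balanced, and hence so are $(a,\hat c)^\top$ and $(\hat b,d)^\top$. The sum in the statement is $[d,\hat b]_R+[a,\hat c]_R$.
\end{proof}

\subsection{\texorpdfstring{The size of $P$ on a level set of $E$}{The size of P on a level set of E}}
At a zero of $P$ we have $E=\pm(z-z^{-1})$. We shall bound $E$ from below on the zeros of $P$ by using reciprocity once more. For this we need to know that, on a suitable level set of $E$, the function $P$ is never very small and is often very large.

\begin{lemma}\label{lem:notsmall}
Let $P\not\equiv0$. For almost every $y$ in the unit disc there are $C,K>0$ such that
\[
|P(\omega)|\geq C^{-1}(1+|\omega|)^{-K}\qquad\text{whenever }E(\omega)=y .
\]
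\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, the sum of $(1+|\omega_*|)^{-2}$ over the zeros $\omega_*$ of $P$ is finite. By the Borel--Cantelli lemma, almost every $y$ therefore satisfies
\begin{equation}\label{eq:BC}
|E(\omega_*)-y|\geq C_y^{-1}(1+|\omega_*|)^{-1}\qquad\text{for all zeros $\omega_*$ of $P$.}
\end{equation}
Fix such a $y$ with $|y|\le1$, and let $K,C$ be constants in Lemma \ref{lem:local} that work for $P$, $a$ and $d$.

Suppose that $E(\omega_0)=y$ and put $\eta=|P(\omega_0)|$. Then $\eta>0$ by \eqref{eq:BC}, and we may assume that $\eta$ is small. Let $\omega_*$ be a zero of $P$ nearest to $\omega_0$, at distance $r$. Since $P$ is even, $I_P\geq0$. So \eqref{eq:local} gives $r\le(C\eta)^{1/K}$, and also
\[
|P(\omega)|\le C^2\eta\,\big(1+|\omega-\omega_0|/r\big)^K\qquad\text{for }|\omega-\omega_0|\le1.
\]
Let $B$ be the disc with centre $\omega_0$ and radius $\varrho=\theta r\eta^{-1/K}$, where $\theta>0$ is a small constant depending only on $C$ and $K$. For small $\eta$ we have $r<\varrho\le1$, and $|P|\le1/2$ on $B$.

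Since $ad=1+P$, neither $a$ nor $d$ vanishes in $B$. By \eqref{eq:local}, it follows that $|a|\le 2^KC^2|a(\omega_0)|$ on $B$, and similarly for $d$. At $\omega_0$ we have $|a-d|\le1$ and $|ad|\le3/2$, so $|a(\omega_0)|,|d(\omega_0)|\le2$. Thus $E$ is bounded on $B$ by a constant independent of $\omega_0$. The Schwarz lemma gives
\[
|E(\omega_*)-y|\le C'r/\varrho=C'\theta^{-1}\eta^{1/K}.
\]
Comparison with \eqref{eq:BC} completes the proof.
\end{proof}

We call the cell \emph{mixed} if some, but not all, of the $\kappa_j$ are positive. Let $\Lambda_1\subset\R$ be the additive group generated by the travel times of the gap layers of the cell and of its core. Let $\Lambda_2\subset\R$ be the corresponding group for the resonator layers with $\kappa_j>0$. For mixed cells we shall assume that
\begin{equation}\label{eq:incomm}
\Lambda_1\cap\Lambda_2=\{0\}.
\end{equation}
The countable groups $v\Lambda_1$ and $\Lambda_2$ do not depend on $v$, so this excludes only countably many background speeds.

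We use two classical results. The first is due to Bohr: given real $t_1,\dots,t_k$ and $\eps>0$, the set of $t\in\R$ with $|e^{\ii tt_j}-1|<\eps$ for all $j$ is relatively dense, meaning that it meets every interval of some fixed length. The second is due to Ritt \cite{Ri}: if a quotient of two exponential sums is entire, then it is an exponential sum.

\begin{lemma}\label{lem:large}
Let the cell be neither symmetric nor Hermitian, and assume \eqref{eq:incomm} if it is mixed. For all $\delta>0$ outside a finite set, and then for all $y\in\C$ outside a countable set, there is $C>0$ with the following property. For all large $R$, the function $E-y$ has at least $R/C$ zeros in $|\omega|\le R$ at which $\log|P|\geq R/C$.
\end{lemma}

\begin{proof}
Let $(\tau_k,Z_k)$, $1\le k\le n$, be the data of the layers of the core. Reversing the cell changes the sign of $E$ and preserves $P$. So we may assume that layer $1$ lies in a resonator, and that either $\tau_1\notin\R$, or both $\tau_1$ and $\tau_n$ are real.

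\emph{Step 1: limits along a ray.} Choose $\nu\in\C$ with $|\nu|=1$ and $\nu\tau_1>0$. Call a layer \emph{resonant} if $\nu\tau\in\R$. Choose the sign of $(\tau,Z)$ so that $\nu\tau>0$ for resonant layers and $\Re(\ii\nu\tau)>0$ for the others. Since $\tau Z>0$, the impedances of the resonant layers lie on the line $\nu\R$, and all other impedances lie strictly on one side of it. The cell has at least one non-resonant layer, because it is not Hermitian.

In the matrix products that define $a$ (over the cell) and $E$ (over the core), replace the matrix of each non-resonant layer by $\Pi(Z)$, and that of each resonant layer by $S(\nu\xi)$. This defines exponential sums $a_\infty(\xi)$ and $E_\infty(\xi)$. Let $\tau_a$ and $\tau_E$ be the sums of the non-resonant travel times in the cell and in the core. Put $\omega=\nu(t+\xi)$. By \eqref{eq:Pi} and Bohr's theorem, for every compact set of $\xi$ and every $\eps>0$, we have
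\begin{equation}\label{eq:limit}
|e^{-\ii\omega\tau_a}a(\omega)-a_\infty(\xi)|+|e^{-\ii\omega\tau_E}E(\omega)-E_\infty(\xi)|<\eps
\end{equation}
for all large $t$ in a relatively dense set. In Steps 2 and 3 we show that, apart from finitely many $\delta$,
\begin{equation}\label{eq:claim}
E_\infty\not\equiv0,\quad\text{and there is $\xi_0$ with }E_\infty(\xi_0)=0\neq a_\infty(\xi_0).
\end{equation}

Assume \eqref{eq:claim}. If the core has a non-resonant layer, then $ye^{-\ii\omega\tau_E}\to0$ as $t\to\infty$. Fix a small closed disc about $\xi_0$ on which $a_\infty$ has no zero and $E_\infty$ has no other zero. By \eqref{eq:limit} and Rouch\'e's theorem, for all large $t$ in a relatively dense set, $E-y$ has a zero $\nu(t+\xi)$ with $\xi$ in this disc. At this zero $|a|$ is exponentially large in $t$, and hence so is $P=a(a-y)-1$. Taking well separated values of $t\in[R/4,R/2]$ proves the lemma.

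If the core has no non-resonant layer, then $E_\infty(\xi)=E(\nu\xi)$ is even, nonconstant and of exponential type. By Hadamard's theorem it takes every value $y$. For $y$ outside the countable set $E_\infty(\{a_\infty=0\})$, we argue in the same way with a zero of $E_\infty-y$ in place of $\xi_0$.

\emph{Step 2: proof of \eqref{eq:claim} when $\tau_1\notin\R$.} The gaps are non-resonant, with a common impedance $Z_0=\pm v$. So no two resonant layers are adjacent. Since $\Pi(Z)$ has rank one, $a_\infty$ and $E_\infty$ split into scalar factors.

Two adjacent non-resonant layers with impedances $X,X'$ contribute $1+X/X'\neq0$. A resonant layer between two non-resonant ones contributes
\[
f(X,X';\xi)=\begin{pmatrix}1&X\end{pmatrix}S(\nu\xi)\begin{pmatrix}1\\1/X'\end{pmatrix}.
\]
We have $f(X,X';0)=1+X/X'$. If $X,X'\neq\pm Z$, then by \eqref{eq:Pi} the zeros of $f$ are the solutions of
\begin{equation}\label{eq:cavity}
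e^{2\ii\nu\tau\xi}=r(Z,X)\,r(Z,X'),\qquad r(Z,X)\coloneqq\frac{Z-X}{Z+X}.
\end{equation}
Up to a nonzero constant, $a_\infty$ is the product of the factors $f(Z_0,Z_0;\xi)$ of the resonant $D_j$. In particular, $a_\infty(0)\neq0$. The function $E_\infty$ consists of factors of the same kinds and of one more factor $f_*$, which contains $\sigma$. There are three cases.

(a) Layer $n$ lies in a gap. Then $f_*$ is the function $f(Z_0,-Z_0;\xi)$ of layer $1$. It is not identically zero, and it vanishes at $\xi_0=0$.

(b) Layer $n$ is resonant. Then
\[
f_*=\begin{pmatrix}1&Z_0\end{pmatrix}S_1(\nu\xi)\,\sigma\,S_n(\nu\xi)\begin{pmatrix}1\\1/Z_0\end{pmatrix},
\]
which again vanishes at $\xi_0=0$. The coefficient of $e^{\ii\nu(\tau_1+\tau_n)\xi}$ in $f_*$ is
\[
\tfrac14(1+Z_0/Z_1)(1-Z_1/Z_n)(1+Z_n/Z_0).
\]
It is nonzero, because the two end layers have different bulk moduli.

(c) Layer $n$ lies in a non-resonant resonator. Then $f_*$ is the function $f(Z_0,-Z_n;\xi)$ of layer $1$. Its zeros form the arithmetic progression given by
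\[
e^{2\ii\nu\tau_1\xi}=r(Z_1,Z_0)/r(Z_1,Z_n).
\]
Suppose that all of them are zeros of $a_\infty$. Then two of them are zeros of the factor of the same resonator $D_j$. By \eqref{eq:cavity}, $\ell_j/(v_j\tau_1)=p/q$ with coprime positive integers $p,q$ that do not depend on $\delta$, and
\begin{equation}\label{eq:exceptional}
r(\delta v_j,Z_0)^{2q}\,r(Z_1,Z_n)^p=r(Z_1,Z_0)^p .
\end{equation}
The number $r(Z_1,Z_n)$ does not depend on $\delta$, and it is different from $0$ and $\pm1$. The other two values of $r$ are nonconstant M\"obius functions of $\delta$ that tend to $1$ as $\delta\to\infty$. If \eqref{eq:exceptional} held identically in $\delta$, comparing degrees would give $p=2q$, so $p=2$. Letting $\delta\to\infty$ would then give $r(Z_1,Z_n)^2=1$, which is false. So for each $j$, \eqref{eq:exceptional} has only finitely many solutions $\delta$. For all other $\delta$, \eqref{eq:claim} holds.

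\emph{Step 3: proof of \eqref{eq:claim} when $\tau_1,\tau_n\in\R$.} The cell is now mixed, and $\nu=1$. We exclude the contrasts with $\delta v_j=v$ for some $j$. The exponents of $a_\infty$ and $E_\infty$ lie in $\Lambda_1+\Lambda_2$, and this sum is direct by \eqref{eq:incomm}. Any nonzero exponential sum $g$ with exponents in this group can be written uniquely as $\sum_{t\in\Lambda_1}e^{\ii t\xi}g_t(\xi)$, where the $g_t$ have exponents in $\Lambda_2$. Let $g^\sharp$ be the nonzero $g_t$ with the largest $t$. The map $g\mapsto g^\sharp$ is multiplicative.

Replace the matrix of every gap layer in $a_\infty$ and $E_\infty$ by $\Pi(v)$. The results factorise as in Step 2 with $Z_0=v$, and case (a) or (b) occurs. The constants $1+X/X'$ are nonzero, since one of $X,X'$ is real and the other is not. So neither result vanishes identically, and they are $a_\infty^\sharp$ and $E_\infty^\sharp$. Moreover,
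\[
E_\infty^\sharp(0)=0\neq a_\infty^\sharp(0).
\]
Suppose that every zero of $E_\infty$ is a zero of $a_\infty$. The orders of these zeros are bounded by Lemma \ref{lem:local}. By Ritt's theorem, $a_\infty^K=QE_\infty$ for some integer $K$ and some exponential sum $Q$. Splitting $Q$ according to the cosets of $\Lambda_1+\Lambda_2$ shows that its exponents lie in this group. Hence $(a_\infty^\sharp)^K=Q^\sharp E_\infty^\sharp$, which fails at $\xi=0$.
\end{proof}

\subsection{Infinitely many edge modes}

\begin{theorem}\label{thm:all}
Let $N\geq2$, and let the lengths, the spacings and the complex wave speeds $v_j$ be arbitrary. Denote by $\mathcal N(R)$ the number of edge modes with $|\omega|\le R$.
\begin{enumerate}
\item[(i)] If the cell is symmetric, there is no edge mode for any $\delta>0$.
\item[(ii)] Let the cell not be symmetric. If it is mixed, assume \eqref{eq:incomm}. Then for every $\delta>0$ outside a finite set, and in particular for every small $\delta$, there is $C>0$ such that
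\[
R/C\le\mathcal N(R)\le CR\qquad\text{for all large }R.
\]
The same bounds hold if multiplicities are ignored.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Lemma \ref{lem:core}. In (ii), we shall see that $P\not\equiv0$. The upper bound and the boundedness of the multiplicities then follow from Lemmas \ref{lem:crit} and \ref{lem:local}. It remains to prove the lower bound.

Suppose first that the chain is Hermitian and that $\delta v_j\neq v$ for all $j$. All travel times and impedances can be taken positive, and $P\not\equiv0$ because $a,d>1$ for $\omega^2<0$. By Lemma \ref{lem:core} and \eqref{eq:Pi}, the term of $E$ with the largest exponent has coefficient
\[
2^{-n}\Big(1-\frac{Z_1}{Z_n}\Big)\prod_{k=1}^{n-1}\Big(1+\frac{Z_{k+1}}{Z_k}\Big)\neq0 .
\]
By Lemma \ref{lem:weyl}, $\hat b$ has a zero $\omega_*$ with $|d(\omega_*)|<1$. The exponents of $\hat b$ and $d$ are real. By the theorems of Bohr and Rouch\'e, $\hat b$ has a zero with $|d|<1$ near $\omega_*+t$ for all $t$ in a relatively dense set. This gives the lower bound.

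Now suppose that the chain is not Hermitian, and let $\delta$ lie outside the finite set of Lemma \ref{lem:large}. That lemma shows that $P\not\equiv0$. Choose $y$ with $|y|\le1$ for which both Lemma \ref{lem:notsmall} and Lemma \ref{lem:large} hold. Then $P$ and $E-y$ have no common zeros, and
\[
[P,E-y]_R\geq C^{-2}R^2-\BO(R\log R).
\]
At a zero of $\hat b$ or $\hat c$ we have $|E-y|\le3\max(|z|,|z|^{-1})$. Summing over these zeros and using Lemma \ref{lem:weil}, we obtain
\[
\sum\chi(\omega/R)\,\big|\log|z|\big|\geq[E-y,P]_R-\BO(R)\geq C^{-2}R^2-o(R^2).
\]
Subtracting the identity of Proposition \ref{prop:sum} leaves
\[
2\sum_{|z|<1}\chi(\omega/R)\log\frac1{|z|}\geq C^{-2}R^2-o(R^2).
\]
Each term on the left is $\BO(R)$, because $1/z$ is a value of $a$ or $d$ in the disc $|\omega|\le2R$. The number of nonzero terms is therefore at least a constant multiple of $R$. By Lemma \ref{lem:crit}, each of them comes from an edge frequency.
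\end{proof}

\begin{remark}
The chains in the first part of Theorem \ref{thm:none} are neither symmetric nor mixed. For small $\delta$ they have infinitely many edge modes, none of which is subwavelength.

The finite set of contrasts in Theorem \ref{thm:all} cannot be dropped in general. If all $v_j$ equal $v_b>0$ and $\delta=v/v_b$, then all layers have the same impedance. In that case $E\equiv0$ and there is no edge mode, whatever the geometry. We do not know whether exceptional contrasts really occur when all $\kappa_j$ are non-real, nor whether \eqref{eq:incomm} is needed for mixed cells.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADH} K. Alexopoulos, B. Davies and E. O. Hiltunen, \emph{Topological interface modes in systems with damping}, arXiv:2410.13678 (2024).

\bibitem{ABCF} H. Ammari, S. Barandun, J. Cao and F. Feppon, \emph{Edge modes in subwavelength resonators in one dimension}, arXiv:2301.06747 (2023).

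\bibitem{ABDHKL} H. Ammari, S. Barandun, B. Davies, E. O. Hiltunen, T. Kosche and P. Liu, \emph{Exponentially localized interface eigenmodes in finite chains of resonators}, Stud. Appl. Math. 153 (2024), e12765.

\bibitem{AH} H. Ammari and E. O. Hiltunen, \emph{Edge modes in active systems of subwavelength resonators}, arXiv:2006.05719 (2020).

\bibitem{dBH} Y. de Bruijn and E. O. Hiltunen, \emph{Topologically protected interface modes in multi-band damped lattice models}, arXiv:2604.20818 (2026).

\bibitem{Ho} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, Boston, 1994.

\bibitem{Kh} A. Khovanskii, \emph{Logarithmic functional and reciprocity laws}, in Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008.

\bibitem{LWWC} L.-J. Lang, Y. Wang, H. Wang and Y. D. Chong, \emph{Effects of non-Hermiticity on Su--Schrieffer--Heeger defect states}, arXiv:1807.07776 (2018).

\bibitem{LZ} J. Lin and H. Zhang, \emph{Mathematical theory for topological photonic materials in one dimension}, arXiv:2101.05966 (2021).

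\bibitem{PKKLS} M. Pletyukhov, D. M. Kennes, J. Klinovaja, D. Loss and H. Schoeller, \emph{Surface charge theorem and topological constraints for edge states: An analytical study of one-dimensional nearest-neighbor tight-binding models}, arXiv:1911.06886 (2019).

\bibitem{PT} J. P\"oschel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, Boston, 1987.

\bibitem{Ri} J. F. Ritt, \emph{On the zeros of exponential polynomials}, Trans. Amer. Math. Soc. 31 (1929), 680--686.

\bibitem{TZ} G. C. Thiang and H. Zhang, \emph{Bulk-interface correspondences for one-dimensional topological materials with inversion symmetry}, Proc. R. Soc. A 479 (2023), 20220675.

\bibitem{XZC} M. Xiao, Z. Q. Zhang and C. T. Chan, \emph{Surface impedance and bulk band geometric phases in one-dimensional systems}, Phys. Rev. X 4 (2014), 021017.

\bibitem{ZWPF} J. Zhong, H. Wang, A. N. Poddubny and S. Fan, \emph{Topological nature of edge states for one-dimensional systems without symmetry protection}, arXiv:2412.10526 (2024).

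\end{thebibliography}

\end{document}
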